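\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{sit}[thm]{Situation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Fuk}{\mathcal Fuk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Galois symmetry and descent for Fukaya categories}
\author{Claude}
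\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Galois symmetry of Fukaya and Fukaya--Oh--Ohta--Ono to arbitrary closed symplectic manifolds and arbitrary Lagrangian branes, and determine when it leads to descent. A brane is split-generated by objects defined over the Novikov field of the period group if and only if its Galois orbit is split-generated by finitely many branes. In particular, if the Fukaya category of an integral symplectic manifold is finitely generated, then it is generated by Bohr--Sommerfeld rational Lagrangian submanifolds and is defined over $\C((T))$. The Kodaira--Thurston manifold shows that finite generation is needed, and gives a negative answer to a question of Fukaya--Oh--Ohta--Ono.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fukaya category of a closed symplectic manifold $(M,\omega)$ is defined by counting pseudo-holomorphic polygons, weighted by their areas. These areas can be arbitrary real numbers, so the coefficients lie in the universal Novikov field
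\[
\Lambda=\Big\{\sum_i a_iT^{\lambda_i}\ \Big|\ a_i\in\C,\ \lambda_i\in\R,\ \lambda_i\to+\infty\Big\}.
\]
For a subgroup $\Gamma\subset\R$, let $\Lambda^\Gamma$ be the subfield of series with exponents in $\Gamma$. When $[\omega]$ is integral, mirror symmetry suggests that the category should come from $\Lambda^\Z=\C((T))$, since the mirror is a family over a punctured disc.

Fukaya \cite{Fu03} and Fukaya--Oh--Ohta--Ono \cite[Theorems 1.2, 1.3]{anchor} proved the following. Suppose that $m[\omega]$ is integral and $c_1(M)=0$. Consider Bohr--Sommerfeld rational (BS-rational) Lagrangian submanifolds of Maslov class zero, with flat bundles of finite holonomy. Those of level $N$ form a category $\Fuk_N$ over $\C((T^{1/N}))$, and the Galois group $m\widehat\Z$ acts on the limit $\Fuk_{\rm rat}$ of these categories. Question 1.4 of \cite{anchor} asks whether $\Fuk_N$ is finitely generated.

In those results the denominator $N$ is unbounded, and nothing is said about irrational Lagrangian submanifolds. The purpose of this paper is to remove both restrictions.

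A \emph{brane} is a Lagrangian submanifold with a rank one local system and a weak bounding cochain (Section \ref{sec:floer}). For a finite collection $\LL$ of Lagrangian submanifolds, $\Fuk(\LL)$ is the category of all branes supported on members of $\LL$. We write $\gen G$ for the category split-generated by a set $G$ of branes.

\begin{defn}\label{def:main}
Let $P=\omega(H_2(M;\Z))$ be the period group. Fix a subgroup $\Gamma$ with $P\subset\Gamma\subset\R$. The \emph{Galois group} $\CG_\Gamma=\Hom(\R/\Gamma,U(1))$ acts on $\Lambda$ by $T^\lambda\mapsto\chi(\lambda)T^\lambda$. We call $\Gamma'\supset\Gamma$ a \emph{finite extension} if $\Gamma'/\Gamma$ is finite.

Fix a smooth singular cochain $a\in C^1(M;\R/\Gamma)$ with $\delta a=\omega$ mod $\Gamma$. On a Lagrangian submanifold $L$ it defines $h_L:H_1(L;\Z)\to\R/\Gamma$. We say that $L$ is \emph{BS-rational} if $h_L$ has finite image. A brane is \emph{algebraic} if $L$ is BS-rational and its local system and bounding cochain have coefficients in $\Lambda^{\Gamma'}$ for some finite extension $\Gamma'$.
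\end{defn}

The cochain $a$ exists because $\R/\Gamma$ is divisible and $\omega$ vanishes mod $\Gamma$ on cycles. It replaces the pre-quantum bundle. For $\Gamma=\frac1m\Z$, the objects of $\Fuk_{\rm rat}$ are algebraic branes.

\begin{thm}\label{thm:action}
Let $(M,\omega)$ be any closed symplectic manifold. For every collection $\LL$, the group $\CG_\Gamma$ acts on $\Fuk(\LL)$ by strict filtered $A_\infty$ automorphisms, semilinear over its action on $\Lambda$. In the situation of \cite[Theorem 1.2]{anchor} this extends the action of $m\widehat\Z$.
\end{thm}

The proof is a short modification of the one in \cite{Fu03,anchor}. Our main result says exactly when this symmetry allows the coefficient field to be reduced.

\begin{thm}\label{thm:main}
Let $(M,\omega)$ be any closed symplectic manifold.
\begin{enumerate}
\item For every $\LL$ there is an $A_\infty$ category $\Fuk^\Gamma(\LL)$ over $\Lambda^\Gamma$ whose completed base change to $\Lambda$ is a full subcategory of the finite direct sums of algebraic branes. Every algebraic brane on $\LL$ is a direct summand of one of its objects.
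\item A brane is split-generated by objects of the categories $\Fuk^\Gamma(\LL)$ if and only if its $\CG_\Gamma$-orbit is split-generated by finitely many branes.
\item Let $G$ be a finite set of branes such that $\gen G$ is $\CG_\Gamma$-invariant. Then $\gen G$ is split-generated by finitely many algebraic branes, whose Lagrangian submanifolds can be taken arbitrarily $C^\infty$-close to those of $G$. Moreover
\[
\gen G\simeq\Perf(A\otimes_{\Lambda^\Gamma}\Lambda)
\]
for a finite dimensional $A_\infty$ algebra $A$ over $\Lambda^\Gamma$.
\end{enumerate}
\end{thm}

By (1), up to direct summands $\Fuk_{\rm rat}$ is defined over the single field $\C((T^{1/m}))$. Applying (3) to the whole category gives the following.

\begin{cor}\label{cor:fg}
If finitely many branes split-generate the Fukaya category of $M$, then finitely many BS-rational ones do, and the split-closed derived Fukaya category is defined over $\Lambda^P$. For integral $[\omega]$ it is defined over $\C((T))$.
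\end{cor}

The hypothesis is the conclusion of the generation criterion of \cite{AFOOO}. Already for the two-torus, the field $\Lambda^P$ cannot be made smaller and the group $\CG_P$ cannot be made larger (Proposition \ref{prop:sharp}). One would like to drop finite generation from Corollary \ref{cor:fg}. This is impossible.

\begin{thm}\label{thm:KT}
Let $M$ be the Kodaira--Thurston manifold, for which $P=\Z$ and $c_1(M)=0$, and let $\Gamma=\Z$.
\begin{enumerate}
\item For any finite set $G$ of branes there is a nonzero object $X$, belonging to $\Fuk_N$ for all $N$, with $HF(G,X)=0$. So no $\Fuk_N$ is finitely split-generated.
\item There is a Lagrangian torus $X$, with trivial local system and zero bounding cochain, such that $HF(X,X)\ne0$ and $HF(G,X)=0$ for every algebraic brane $G$.
\end{enumerate}
\end{thm}

Part (1) answers \cite[Question 1.4]{anchor} negatively. (That question also asks whether there are finitely many Hamiltonian isotopy classes of a given level. This fails for an elementary reason: in $T^2$, a line of any rational slope has a Bohr--Sommerfeld translate.)

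Models over power series rings are known for restricted classes of Lagrangian submanifolds, notably relative Fukaya categories \cite{Sh}. They account for the whole Fukaya category in examples where mirror symmetry is established, such as \cite{LP}. Kuwagaki--Petr--Shende \cite{KPS} study rational Lagrangian submanifolds through a $\Q/\Z$-grading, which is dual to the $\widehat\Z$ action. Kartal \cite{Ka20} reduces the coefficient field under a monotonicity hypothesis, assuming that Bohr--Sommerfeld generators exist. Theorem \ref{thm:main} produces rational generators from arbitrary ones, with no monotonicity, grading or homological smoothness assumption.

The proof places branes in Fukaya's rigid analytic families \cite{Fu10}, and specializes a Galois orbit to an algebraic point. This is modelled on descent criteria for algebraic varieties such as \cite{GD}. Theorem \ref{thm:KT} is suggested by Abouzaid's description of the mirror of this manifold by a gerbe \cite{Ab14}. Its proof uses the behaviour of Floer cohomology under flux, in the spirit of \cite{Se14,Ka21}.

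We take the de Rham construction of the Fukaya category as given. Section \ref{sec:floer} lists what we use from it. This choice of model is why our ground field is $\C$, and we do not settle the following.

\begin{ques}
Does Corollary \ref{cor:fg} hold with $\Q((T))$ in place of $\C((T))$? Is there a simply connected example as in Theorem \ref{thm:KT}?
\end{ques}

\section{Novikov fields and Galois orbits}\label{sec:novikov}

Let $v$ be the valuation of $\Lambda$. Put $\Lambda_0=\{v\ge0\}$, $\Lambda_+=\{v>0\}$ and $U=\{v=0\}$. The field $\Lambda$ is algebraically closed \cite[Appendix A]{toric}. Since $M$ is closed, $\Gamma\ne0$. We write $\CG=\CG_\Gamma$. It is a compact group for the topology of pointwise convergence, and its fixed field is $\Lambda^\Gamma$.

If $x\in\Lambda$ is algebraic over $\Lambda^\Gamma$, then $x\in\Lambda^{\Gamma'}$ for some finite extension $\Gamma'$. Indeed, the orbit of $x$ is finite, and it is in bijection with the character group of the subgroup of $\R/\Gamma$ generated by the exponents of $x$.

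Take $\lambda^-_\nu\le\lambda^+_\nu$ and $\delta$ in $\Gamma$, and put
\begin{equation}\label{eq:D}
D=\{(u,y)\in(\Lambda^*)^p\times\Lambda^q\mid \lambda^-_\nu\le v(u_\nu)\le\lambda^+_\nu,\ v(y_l)\ge\delta\}.
\end{equation}
The group $\CG$ acts on $D$. Let $\CO(D)$ be the ring of series in $u^{\pm1},y$ over $\Lambda$ whose terms tend to zero uniformly on $D$. The subring $\CO^\Gamma(D)$ of series over $\Lambda^\Gamma$ is an affinoid algebra. Hence it is a Jacobson ring, and its residue fields at maximal ideals are finite over $\Lambda^\Gamma$ \cite[Sections 6.1.1, 6.1.2]{BGR}. Each maximal ideal is therefore the kernel of evaluation at an \emph{algebraic point} of $D$, that is, a point with coordinates in some $\Lambda^{\Gamma'}$ with $\Gamma'/\Gamma$ finite.

Choose representatives $c\in\R$ for $\R/\Gamma$. Sorting the exponents of $T$, we write $f\in\CO(D)$ as a convergent sum $f=\sum_cT^cf_c$ with $f_c\in\CO^\Gamma(D)$.

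\begin{lem}\label{lem:orbit}
Let $s\in D$. The set $\{\chi\in\CG\mid f(\chi s)=0\}$ is closed. It equals $\CG$ if and only if $f_c(s)=0$ for all $c$.
\end{lem}

\begin{proof}
Since $f_c(\chi s)=\chi(f_c(s))$, we have
\begin{equation}\label{eq:trig}
\chi^{-1}\big(f(\chi s)\big)=\sum_c\chi(c)^{-1}T^cf_c(s).
\end{equation}
The coefficient of each power of $T$ on the right is a finite linear combination of the distinct characters $\chi\mapsto\chi(c)^{-1}$. These are continuous and linearly independent.
\end{proof}

A subset of $D$ is \emph{basic} if it has the form $\{g_1=\dots=g_k=0,\ f\ne0\}$ with $g_j,f\in\CO(D)$. Finite intersections of basic sets are basic. The locus where a matrix over $\CO(D)$ has a given rank is a finite union of basic sets.

\begin{prop}\label{prop:special}
If a countable union of basic sets contains a $\CG$-orbit, then it contains an algebraic point.
\end{prop}

\begin{proof}
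Let $\CG s$ be the orbit. By Lemma \ref{lem:orbit}, the preimages of the basic sets under $\chi\mapsto\chi s$ are locally closed. They cover $\CG$, so by Baire's theorem one of them has an interior point. Replace $s$ by a conjugate. We obtain one of the basic sets, $Z=\{g_j=0,\ f\ne0\}$, such that $\chi s\in Z$ for all $\chi$ in a neighbourhood
\[
V=\{\chi\mid |\chi(c_i)-1|<\epsilon,\ i=1,\dots,l\}.
\]
Let $C\subset\R/\Gamma$ be generated by the $c_i$, and let $\Gamma'/\Gamma$ be its torsion subgroup, which is finite.

We claim that each $g_j$ vanishes on $\CG_{\Gamma'}s$. Let $\chi\in\CG_{\Gamma'}$. Since $C$ modulo torsion is free, $\chi|_C=e^{\sqrt{-1}\phi}$ for a homomorphism $\phi:C\to\R$. Extend $\phi$ to $\R/\Gamma$ and put $\chi_\tau=\chi e^{\sqrt{-1}(\tau-1)\phi}$. Then $\chi_1=\chi$, and $\chi_\tau\in V$ for small $\tau$. By \eqref{eq:trig}, every coefficient of $\chi_\tau^{-1}(g_j(\chi_\tau s))$ is real analytic in $\tau$. It vanishes for small $\tau$, hence for $\tau=1$. This proves the claim.

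Now replace $\Gamma$ by $\Gamma'$, which does not change the set of algebraic points. Let $I\subset\CO^\Gamma(D)$ be the prime ideal of functions vanishing at $s$. By Lemma \ref{lem:orbit}, all components $g_{j,c}$ lie in $I$. Since $f(s)\ne0$, some component $f_c$ does not. By the Jacobson property there is a maximal ideal containing $I$ but not $f_c$. Let $t$ be a corresponding algebraic point. Lemma \ref{lem:orbit}, applied to $t$, shows that every $g_j$ vanishes on $\CG t$ and that $f$ does not. So some conjugate of $t$ lies in $Z$.
\end{proof}

\section{Floer theory and families of branes}\label{sec:floer}

\subsection{The filtered $A_\infty$ category}

\begin{sit}
We fix a background class in $H^2(M;\Z_2)$. Lagrangian submanifolds are closed, connected, oriented and equipped with relative spin structures. A \emph{collection} $\LL$ is a finite set of them that intersect cleanly, and $|\LL|$ is their union. It is \emph{transversal} if its members meet transversally and without triple points.

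A \emph{local system} $\CL$ on $L$ is a flat complex line bundle $\CL_0$ together with a closed form $\theta\in\Omega^1(L)\hot\Lambda_+$. Its parallel transport along $\gamma$ is $\exp(\int_\gamma\theta)$ times that of $\CL_0$. Thus local systems are classified up to gauge transformation by $\Hom(H_1(L),U)$.
\end{sit}

Given a tame almost complex structure $J$ and perturbations, there is a unital curved filtered $A_\infty$ category with objects $(L,\CL)$, $L\in\LL$. It is constructed in \cite[Theorem 1.3, Section 3]{Fu25}, building on \cite{book,Fu10}. For flat line bundles see also \cite[Theorem 1.1, Remark 1.2]{AFOOO}. Its morphism spaces are $\overline C\hot\Lambda_0$, where $\overline C$ is the de Rham complex of $L\cap L'$ with coefficients in $\Hom(\CL_0,\CL'_0)$ and the orientation system. Its operations are
\begin{equation}\label{eq:mk}
\fm_k=\sum_{\beta\in H_2(M,|\LL|;\Z)}T^{\omega(\beta)}\fm_{k,\beta}.
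\end{equation}
We use the following properties of the construction.

\begin{enumerate}
\item[(F1)] Only sums of classes of $J$-holomorphic polygons, discs and spheres occur in \eqref{eq:mk}, and finitely many of them lie below any given area.

\item[(F2)] Local systems enter $\fm_{k,\beta}$ through parallel transport along the boundaries of the curves. The operations are natural under gauge transformations, and are defined over $\C$ when all $\theta$ vanish. If all parallel transports are multiplied by a homomorphism $\rho$ from the fundamental groupoid of $|\LL|$ to $U$, then $\fm_{k,\beta}$ is multiplied by $\rho(\partial\beta)$.

\item[(F3)] Different choices are related by pseudo-isotopies, which induce equivalences having expansions as in (F1) and (F2). Such an equivalence is the identity on the objects supported on $L$ if the moduli spaces of discs bounded by $L$, with their perturbations, are constant along the pseudo-isotopy. Subcollections give full subcategories. Over $\Lambda$, Hamiltonian isotopic branes are isomorphic. (See \cite[Sections 13--15]{Fu25}.)

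\item[(F4)] If $\pi_2(M,L)=0$, the objects supported on $L$ form the de Rham dg category of local systems on $L$.
\end{enumerate}

A \emph{brane} is a triple $(L,\CL,b)$, where $b\in\Omega^{\rm odd}(L)\hot\Lambda_+$ satisfies $\sum_k\fm_k(b,\dots,b)=W\cdot1$. The scalar $W$ is its potential value. Inserting the cochains $b$ into the operations and inverting $T$ gives $\Fuk(\LL)$. By convention, there are no morphisms between branes with different potential values.

We use $\Z_2$-gradings. When $c_1(M)=0$ one may use graded branes with $b$ of degree one, and the proofs are the same.

\begin{rem}
The references take $\theta=0$. Allowing $\theta$ only means expanding the weight $\exp\int\theta$ as a power series. It changes neither the moduli spaces nor their perturbations. The branes with $\theta=0$ form a Galois invariant class, so Theorem \ref{thm:main} (3) applies if only these are known to be finitely generated.
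\end{rem}

To compare finitely many arbitrary branes, we move them by Hamiltonian isotopies onto distinct members of a transversal collection. By (F3), Floer cohomology and the relation $X\in\gen G$ do not depend on how this is done.

\subsection{Split generation}

Let $\mathcal B$ be a finite set of objects, and $Y$ an object, of a cohomologically unital $A_\infty$ category with finite dimensional morphism spaces. Composition gives a chain map
\[
\mu:\hom(\mathcal B,Y)\otimes_{\mathcal B}\hom(Y,\mathcal B)\to\hom(Y,Y)
\]
from the bar complex. Let $\mu_n$ be its restriction to the finite dimensional subcomplex of words of length at most $n$.

\begin{lem}\label{lem:gen}
We have $Y\in\gen{\mathcal B}$ if and only if $H(\mu_n)$ is surjective for some $n$.
\end{lem}

\begin{proof}
If the unit is in the image of $H(\mu)$, then $Y\in\gen{\mathcal B}$ by \cite[Lemma 1.4]{Ab10}. Conversely, the map $\hom(\mathcal B,Y')\otimes_{\mathcal B}\hom(Y,\mathcal B)\to\hom(Y,Y')$ is a quasi-isomorphism for $Y'\in\mathcal B$. This property passes to shifts, cones and summands, so it holds for $Y'=Y$. The target is finite dimensional, so a bounded length suffices.
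\end{proof}

\subsection{Analytic families}\label{subsec:family}

This subsection follows \cite[Section 13]{Fu10}. Let $\LL=\{L_i\}$ be transversal. Choose loops $\gamma_\nu$, $\nu\in I_i$, forming a basis of $H_1(L_i;\Z)$ modulo torsion. Represent the dual basis by forms $\alpha_\nu$ that are differentials of maps $L_i\to\R/\Z$ equal to $0$ near the double points of $|\LL|$. Extend $\alpha_\nu$ by zero to the other members, and put
\[
n_\nu(\beta)=\int_{\partial\beta}\alpha_\nu\in\Z.
\]
Pull $\alpha_\nu$ back to a thin Weinstein neighbourhood of $L_i$ and cut it off. This gives a form $\widetilde\alpha_\nu$ on $M$ that vanishes near the other members. For a $J$-holomorphic curve $w$ of class $\beta$ we have $n_\nu(\beta)=\int w^*d\widetilde\alpha_\nu$, which is bounded by a constant times the area. Hence there is $C$ such that
\begin{equation}\label{eq:bound}
\sum_\nu|n_\nu(\beta)|\le C\,\omega(\beta)
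\end{equation}
for all classes in (F1).

\begin{lem}[Fukaya's trick]\label{lem:trick}
For small real $\kappa=(\kappa_\nu)$, let $L_i^\kappa$ be the graph deformation of $L_i$ with flux $\sum_{\nu\in I_i}\kappa_\nu\alpha_\nu$. The category of $\{L_i^\kappa\}$ is obtained from that of $\LL$ by multiplying $\fm_{k,\beta}$ by $T^{\kappa\cdot n(\beta)}$. The branes on a member that is not moved are unchanged.
\end{lem}

\begin{proof}
Let $\psi_\tau$ be the flow of the vector field dual to $\sum\kappa_\nu\widetilde\alpha_\nu$, with the sign for which $\psi_1(L_i)=L_i^\kappa$. For small $\kappa$, the structures $\psi_{\tau*}J$, $0\le\tau\le1$, are tame. Transport the moduli spaces and their perturbations by $\psi_1$. The class $\beta$ acquires area $\omega(\beta)+\kappa\cdot n(\beta)$. By \eqref{eq:bound} this lies between $\frac12\omega(\beta)$ and $\frac32\omega(\beta)$. So the two energy filtrations are equivalent, and the same inductive construction serves for both collections.

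If $L_i$ is not moved, then $\psi_\tau$ is the identity near $L_i$. The transported moduli spaces of discs on $L_i$ form a constant family, and (F3) applies.
\end{proof}

Fix one flat complex line bundle $\CL_i$ on each $L_i$. Let $z=(z_\nu)$ satisfy $|v(z_\nu)|\le\epsilon$, where $\epsilon$ is small, and write
\[
z_\nu=T^{\kappa_\nu}e^{\zeta_\nu+\theta_\nu},\qquad \zeta_\nu\in\C,\quad\theta_\nu\in\Lambda_+.
\]
Put $L_i(z)=L_i^\kappa$. Let $\CL_i(z)$ be $\CL_i$ with the form $\sum_{\nu\in I_i}(\zeta_\nu+\theta_\nu)\alpha_\nu$ added to its connection. By (F2) and Lemma \ref{lem:trick}, the objects $(L_i(z),\CL_i(z))$ have the operations
\begin{equation}\label{eq:family}
\sum_\beta T^{\omega(\beta)}z^{n(\beta)}\fm_{k,\beta}.
\end{equation}

We pass to the canonical model \cite[Section 5.4]{book}. Its morphism spaces are finite dimensional: they are $H^*(L_i;\Lambda)$ and the spans of the intersection points. Its operations $\fm^{\rm can}_{k,\beta}$, and the components $\mathfrak f_{k,\beta}$ of its equivalence with the de Rham model, are sums over trees whose vertex classes add up to $\beta$. The canonical model of \eqref{eq:family} is therefore obtained by inserting the same weights $T^{\omega(\beta)}z^{n(\beta)}$.

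Let $y=(y_i)\in\bigoplus_iH^{\rm odd}(L_i;\Lambda_+)$, and put
\begin{equation}\label{eq:b}
b_i(z,y)=\sum_{k,\beta}T^{\omega(\beta)}z^{n(\beta)}\,\mathfrak f_{k,\beta}(y_i,\dots,y_i).
\end{equation}
Here $\beta$ ranges over classes coming from $H_2(M,L_i)$.

\begin{prop}\label{prop:family}
Deform the canonical model of \eqref{eq:family} by $y$.
\begin{enumerate}
\item Its structure constants converge uniformly on $|v(z_\nu)|\le\epsilon$, $v(y)\ge\delta$, for every $\delta>0$.
\item Where its curvatures are multiples of the units, it is quasi-equivalent to the full subcategory on the branes $(L_i(z),\CL_i(z),b_i(z,y))$.
\item Every brane on $L_i$ with underlying flat bundle $\CL_i$ is isomorphic to one of these with $v(z)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:bound} the weights have valuation at least $\omega(\beta)/2$. Together with (F1) this gives (1). A filtered homotopy equivalence induces a bijection on gauge equivalence classes of weak bounding cochains, and quasi-isomorphisms of the deformed structures \cite[Chapters 4, 5]{book}. This gives (2). It also gives (3), after a gauge transformation that makes $\theta$ a combination of the $\alpha_\nu$.
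\end{proof}

\section{Galois symmetry}\label{sec:galois}

\begin{proof}[Proof of Theorem \ref{thm:action}]
Since $\omega$ vanishes on each member of $\LL$, the cochain $a$ defines a homomorphism from the fundamental groupoid of $|\LL|$ to $\R/\Gamma$. From $\delta a=\omega$ we get
\begin{equation}\label{eq:stokes}
a(\partial\beta)=\omega(\beta)\bmod\Gamma.
\end{equation}
For $\chi\in\CG$, let $\CL_0^\chi$ be the flat bundle that has the same fibres as $\CL_0$, with parallel transport multiplied by $\chi\circ a$. Put $\chi(\CL_0,\theta)=(\CL_0^\chi,\chi(\theta))$.

The twists cancel in $\Hom(\CL_0^\chi,\CL_0'^{\,\chi})$, so $\overline C$ is unchanged. Let $\chi$ act on $\overline C\hot\Lambda$ through the second factor. Applying $\chi$ to \eqref{eq:mk} replaces each $\theta$ by $\chi(\theta)$, and multiplies the term of class $\beta$ by $\chi(\omega(\beta))$. By \eqref{eq:stokes} and (F2), this factor is exactly the effect of replacing each $\CL_0$ by $\CL_0^\chi$. Hence
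\[
\chi\big(\fm_k(x_k,\dots,x_1)\big)=\fm_k(\chi x_k,\dots,\chi x_1),
\]
where the right side is computed for the conjugate local systems.

It follows that $\chi(L,\CL,b)=(L,\chi\CL,\chi b)$ is a brane with potential value $\chi(W)$, and that $\chi$ is a strict functor preserving the filtration. The formulas define a group action.

Suppose finally that $\Gamma=\frac1m\Z$, and let $\mathcal P$ be a pre-quantum bundle for $m\omega$. Choose a unit vector in each fibre, with no continuity requirement. Define $a$ by letting $\exp(2\pi\sqrt{-1}\,ma)$ be parallel transport in these frames. For $\chi(\lambda)=\exp(2\pi\sqrt{-1}\,m\lambda)$ we obtain $\CL_0^\chi\cong\CL_0\otimes\mathcal P|_L$. This is the action of the generator of $m\widehat\Z$ in \cite{anchor}.
\end{proof}

The same computation shows that $\chi$ commutes with the equivalences in (F3). It also preserves isomorphisms. Therefore, for arbitrary branes,
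\begin{equation}\label{eq:compat}
\dim HF(\chi X,\chi X')=\dim HF(X,X'),\qquad X\in\gen G\iff\chi X\in\gen{\chi G}.
\end{equation}

\section{Reduction of the coefficient field}

\subsection{Algebraic branes}\label{subsec:rational}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $X=(L,\CL,b)$ be algebraic. Choose a finite extension $\Gamma'$ such that $h_L=0$ mod $\Gamma'$, and such that $\theta$ and $b$ have exponents in $\Gamma'$. Choose a function $c:L\to\R/\Gamma'$ with $\delta c=a|_L$ mod $\Gamma'$. It plays the role of the rationalization in \cite{anchor}.

For $\eta\in\CG_{\Gamma'}$ and $\chi\in\CG$, multiplication by $\eta(c)^{-1}$ is an isomorphism $\CL_0^{\eta\chi}\to\CL_0^\chi$ of flat bundles. Since $\eta$ fixes $\chi\theta$ and $\chi b$, it identifies $\eta\chi X$ with $\chi X$. These identifications are multiplicative in $\eta$ and commute with $\CG$. So the finite direct sum
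\[
\widehat X=\bigoplus_{\chi\in\CG/\CG_{\Gamma'}}\chi X
\]
is well defined, and $\CG$ permutes its summands.

For two such sums, $\CG$ acts on $CF(\widehat X,\widehat X')=\overline C\hot\Lambda$ and commutes with all operations. This action is the tensor product of the Galois action on $\Lambda$ with a linear action on $\overline C$ that commutes with the de Rham differential. We define $\Fuk^\Gamma(\LL)$ to have objects $\widehat X$ and morphism spaces $CF(\widehat X,\widehat X')^{\CG}$. It is an $A_\infty$ category over $\Lambda^\Gamma$.

To compute its base change, take $\Gamma'$ large enough for both $X$ and $X'$. The function $c-c'$ is locally constant on $L\cap L'$, so it has finitely many values. Thus $\CG_{\Gamma'}$ acts on $\overline C$ through finitely many characters. This subgroup has finite index in the abelian group $\CG$. Hence $\overline C$ is a finite sum of subspaces $\overline C_d$, where $\chi$ acts on $\overline C_d$ by $\chi(d)^{-1}$. We obtain
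\[
CF(\widehat X,\widehat X')^{\CG}=\bigoplus_d\overline C_d\hot T^d\Lambda^\Gamma,
\qquad
CF(\widehat X,\widehat X')^{\CG}\hot_{\Lambda^\Gamma}\Lambda=CF(\widehat X,\widehat X').
\]
Since $X$ is a summand of $\widehat X$, this proves (1).
\end{proof}

We may choose a contraction of $\overline C$ onto its de Rham cohomology separately on each $\overline C_d$. The resulting canonical model is $\CG$-equivariant. So $\Fuk^\Gamma(\LL)$ has a model with finite dimensional morphism spaces, for which base change is the ordinary tensor product.

\subsection{Arbitrary branes}

The next theorem needs no hypothesis on $M$. Its first part says that any finite configuration of branes can be approximated by an algebraic one with the same Floer Betti numbers.

\begin{thm}\label{thm:approx}
Let $G=(G_1,\dots,G_r)$ and $X$ be finite families of branes. There are algebraic branes $G'=(G'_1,\dots,G'_r)$, whose Lagrangian submanifolds are arbitrarily $C^\infty$-close to those of $G$, with the following properties.
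\begin{enumerate}
\item $\dim HF(G'_i,G'_j)=\dim HF(G_i,G_j)$ for all $i,j$.
\item If $X\subset\gen{\chi G}$ for all $\chi\in\CG$, then $X\subset\gen{G'}$.
\item If $\chi G\subset\gen X$ for all $\chi\in\CG$, then $G'\subset\gen X$.
\end{enumerate}
\end{thm}

\begin{proof}
After small Hamiltonian isotopies, the branes of $G$ and $X$ lie on distinct members of a transversal collection. By Proposition \ref{prop:family} (3), we may assume that they form a member of the family of Subsection \ref{subsec:family}. Freeze the parameters belonging to $X$. By Lemma \ref{lem:trick}, the branes of $X$ then stay the same throughout the family. Let $(z,y)$ denote the remaining parameters, and let $(z^0,y^0)$ correspond to $G$.

We may replace $\Gamma$ by a finite extension. This weakens the hypotheses in (2) and (3), and does not change which branes are algebraic. So we assume that $h_{L_i}$ vanishes on torsion for each $i$. Choose $\lambda_\nu\in\R$ lifting $h_{L_i}(\gamma_\nu)$, and introduce the coordinates
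\[
u_\nu=T^{\lambda_\nu}z_\nu.
\]
The group $\Q\Gamma$ is dense in $\R$. After a further finite extension, we can therefore choose $\lambda^\pm_\nu,\delta\in\Gamma$ with
\[
\lambda_\nu-\epsilon\le\lambda_\nu^-\le\lambda_\nu\le\lambda_\nu^+\le\lambda_\nu+\epsilon,\qquad 0<\delta\le v(y^0).
\]
Let $D$ be the domain \eqref{eq:D}, and let $s=(T^\lambda z^0,y^0)\in D$. By Proposition \ref{prop:family}, all structure constants lie in $\CO(D)$. The weak Maurer--Cartan equations cut out a basic set $S\subset D$, and each $t\in S$ gives branes $G(t)$.

For a class $\beta$ coming from $H_2(M,L_i)$, formula \eqref{eq:stokes} gives $\omega(\beta)-\lambda\cdot n(\beta)\in\Gamma$. So the weights in \eqref{eq:b} are
\begin{equation}\label{eq:weights}
T^{\omega(\beta)-\lambda\cdot n(\beta)}\,u^{n(\beta)},
\end{equation}
monomials in $u$ over $\Lambda^\Gamma$. The same weights occur in the equations of $S$. This has two consequences.

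First, $\chi s\in S$ and $G(\chi s)\cong\chi G$. Indeed, the $z$-coordinates of $\chi s$ are $\chi(\lambda_\nu)\chi(z^0_\nu)$, and these give the holonomy of the conjugate local systems. The bounding cochains agree because \eqref{eq:b} commutes with $\chi$, by \eqref{eq:weights}.

Second, if $t=(u,y)\in S$ has coordinates in $\Lambda^{\Gamma'}$ for a finite extension $\Gamma'$, then $G(t)$ is algebraic. Indeed, moving $L_i$ by the flux $\kappa$ changes $h_{L_i}(\gamma_\nu)$ to $\lambda_\nu+\kappa_\nu=v(u_\nu)\in\Gamma'$. The coefficient $\theta_\nu$ is the logarithm of $u_\nu$ divided by its leading term, so it lies in $\Lambda^{\Gamma'}$. The cochains \eqref{eq:b} have exponents in $\Gamma'$ by \eqref{eq:weights}.

Let $Z\subset S$ be the set of $t$ for which $G(t)$ satisfies (1), together with the conclusions of those of (2), (3) whose hypotheses hold. We claim that $Z$ is a countable union of basic sets. First divide $S$ into finitely many basic sets according to which potential values coincide. On each piece, the dimensions in (1) are determined by ranks of matrices over $\CO(D)$. So is the surjectivity of each map $H(\mu_n)$ in Lemma \ref{lem:gen}, because
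\[
2\operatorname{rank}H(\mu_n)=\dim H(\text{source})+\dim H(\text{target})-\dim H(\operatorname{Cone}\mu_n).
\]
The claim follows from Lemma \ref{lem:gen}.

By the first consequence and \eqref{eq:compat}, $Z$ contains $\CG s$. By Proposition \ref{prop:special}, it contains an algebraic point $t$. Put $G'=G(t)$. Its Lagrangian submanifolds are as close as we wish to those of $G$ when $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2), (3)]
Suppose that $X$ is split-generated by finitely many objects $\widehat Y_j$. These are isomorphic to their conjugates, so their summands split-generate the whole orbit of $X$.

Conversely, suppose that the orbit of $X$ lies in $\gen G$ with $G$ finite. By \eqref{eq:compat}, $X\in\gen{\chi G}$ for all $\chi$. Theorem \ref{thm:approx} gives algebraic branes $G'_i$ with $X\in\gen{G'}$, and each $G'_i$ is a summand of $\widehat{G'_i}$. This proves (2).

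For (3), we have $\gen{\chi G}=\gen G$ for all $\chi$. Theorem \ref{thm:approx}, with $X$ a Hamiltonian isotopic copy of $G$, gives algebraic branes with $\gen{G'}=\gen G$. By invariance, the conjugates of the $G'_i$ also lie in $\gen G$. Hence $Y=\bigoplus_i\widehat{G'_i}$ split-generates $\gen G$. Let $A$ be a finite dimensional model of $CF(Y,Y)^\CG$, as in Subsection \ref{subsec:rational}. Then $A\otimes_{\Lambda^\Gamma}\Lambda$ is quasi-isomorphic to $CF(Y,Y)$. The category split-generated by an object is the category of perfect modules over its endomorphism algebra \cite[Section 4]{Se08}, and (3) follows.
\end{proof}

\section{Examples}

\subsection{The two-torus}

We use mirror symmetry for $T^2$ \cite{PZ,AS}, in the form with local systems given in \cite[Section 7]{Ha}. If $T^2$ has area $\lambda$, its graded derived Fukaya category is equivalent to $D^b(E_q)$, where $E_q=\Lambda^*/q^\Z$ is the Tate curve and $q=T^\lambda$. Lines of integer slope $m$ with rank one local systems correspond to line bundles of degree $\pm m$, the sign being a convention. Skyscraper sheaves correspond to vertical lines with rank one local systems.

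\begin{prop}\label{prop:sharp}
Let $\chi:\R\to U(1)$ be a character. If the graded derived Fukaya category of $T^2$ has a $\chi$-semilinear autoequivalence, then $\chi|_P=1$. If it is defined over $\Lambda^\Gamma$ for some subgroup $\Gamma\subset\R$, then $\Gamma\supset P$.
\end{prop}

\begin{proof}
Such an autoequivalence gives a linear equivalence $D^b(E_q)\simeq D^b(E_{\chi(q)})$. Derived equivalent elliptic curves over $\Lambda$ are isomorphic \cite[Section 5.4]{Hu}. Comparing leading terms in $j(q)=q^{-1}+744+\cdots$ gives $\chi(\lambda)=1$, and $P=\lambda\Z$. A form over $\Lambda^\Gamma$ provides such an autoequivalence for every $\chi$ that is trivial on $\Gamma$.
\end{proof}

\subsection{The Kodaira--Thurston manifold}

Take coordinates $x_1,x_2,x_4\in\R/\Z$ and $x_3\in\R$. Let $M$ be the quotient of $T^2\times\R\times S^1$ by
\[
(x_1,x_2,x_3,x_4)\sim(x_1,x_2+x_1,x_3+1,x_4),
\]
with $\omega=dx_1\wedge dx_2+dx_3\wedge dx_4$. We take the background class to be zero.

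The group $H_2(M;\Z)$ is generated by coordinate tori in the directions $(x_1,x_2)$, $(x_3,x_4)$, $(x_2,x_3)$ and $(x_1,x_4)$. Their areas are $1,1,0,0$, so $P=\Z$. The vector fields $\partial_2,\partial_4$ span a trivial Lagrangian distribution, so $c_1(M)=0$.

Consider the Lagrangian tori
\[
F(t_1,t_3)=\{x_1=t_1,\ x_3=t_3\},\qquad K_m(t)=\{x_2=mx_1,\ x_3=t\}\quad(m\in\Z).
\]
The tori $F$ are tangent to the above distribution, so they have Maslov class zero. The manifold $M$ is aspherical and all these tori are $\pi_1$-injective, so (F4) applies to them. The gluing rule gives
\begin{equation}\label{eq:slide}
K_m(0)=K_0(-m).
\end{equation}

Let $G$ be any brane in $M$, and let $K$ be one of these tori. For $\xi\in\Hom(H_1(K),U)=U^2$, let $(K,\xi)$ be the brane with holonomy $\xi$ and $b=0$. Put
\[
r_G(K)=\min_\xi\dim HF(G,(K,\xi)).
\]
A nonzero Laurent series converging on a circle $\{v(z)=\kappa\}$ has finitely many zeros there. Applying this in each variable, we get:
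\begin{itemize}
\item[$(*)$] A nonzero convergent Laurent series on a product of circles does not vanish identically on a product of infinite subsets of those circles.
\end{itemize}

\begin{lem}\label{lem:generic}
There is a nonzero convergent Laurent series $f$ on $U^2$ such that $\dim HF(G,(K,\xi))=r_G(K)$ whenever $f(\xi)\ne0$. The number $r_G(K_0(t))$ is independent of $t$, and $r_G(F(t_1,t_3))$ is independent of $(t_1,t_3)$.
\end{lem}

\begin{proof}
We may assume that $G$ has potential value zero and is transversal to $K$. Apply Proposition \ref{prop:family}, with $G$ frozen and $y=0$ on $K$. The Floer differential is a square matrix of size $N_0=\#(G\cap K)$, whose entries are analytic on $|v(z_\nu)|\le\epsilon$. Let $f$ be a minor of the largest size $\varrho$ among those that are not identically zero.

By $(*)$, for each small $\kappa$ the function $f$ is nonzero at some point with $v(z)=\kappa$. So the minimal dimension of Floer cohomology over $K^\kappa$ is $N_0-2\varrho$, and it is attained wherever $f\ne0$. Nearby tori in the same family as $K$ are Hamiltonian isotopic to tori $K^\kappa$. Thus $r_G$ is locally constant on each family, and hence constant.
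\end{proof}

\begin{lem}\label{lem:vanish}
For every brane $G$ we have $r_G(F)=0$.
\end{lem}

\begin{proof}
Put $r=r_G(K_0(0))$, and let $m\ge1$. By \eqref{eq:slide} and Lemma \ref{lem:generic}, $r_G(K_m(0))=r$. Write $K_j(0)=\ell_j\times S^1$, where $\ell_j\subset T^2$ is the line of slope $j$ and $S^1$ is the $x_4$-circle over $x_3=0$. Apply Lemma \ref{lem:generic} to $K_0(0)$ and $K_m(0)$, and apply $(*)$ to the product of the two series. We find $\xi_0,\xi_m,\eta\in U$ such that
\begin{equation}\label{eq:both}
\dim HF\big(G,(K_j(0),(\xi_j,\eta))\big)=r,\qquad j=0,m.
\end{equation}

The mirrors of $(\ell_0,\xi_0)$ and $(\ell_m,\xi_m)$ are line bundles whose degrees differ by $m$. A line bundle of degree $m$ on an elliptic curve has a section with $m$ distinct zeros. So there is an exact triangle in the Fukaya category of $T^2$ whose vertices, up to shifts, are
\[
(\ell_0,\xi_0),\qquad(\ell_m,\xi_m),\qquad V_1\oplus\dots\oplus V_m.
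\]
Here each $V_i$ is a vertical line with a rank one local system. After Hamiltonian perturbations of the $V_i$, these curves form a transversal collection.

We transfer this triangle to $M$. Choose $J$ to be the sum of the standard structure in the $(x_3,x_4)$-directions and an $x_3$-dependent structure on $T^2$ that is constant near $x_3=0$. Then the projection of $M$ to the $(x_3,x_4)$-torus is holomorphic. A polygon with boundary on products $\ell\times S^1$ projects to a disc with boundary on the circle $x_3=0$. This disc has zero area, so it is constant.

Consequently the moduli spaces in $M$ are those of $T^2$ multiplied by $S^1$, and the evaluation maps are the identity on the last factor. The linearized operator in the $(x_3,x_4)$-directions is the standard operator on a trivial line bundle with real boundary condition, which is surjective. So we may use perturbations pulled back from $T^2$. Pull-back of forms then defines a strict $A_\infty$ functor
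\[
(\ell,\xi)\mapsto(\ell\times S^1,(\xi,\eta)).
\]
It carries our triangle to an exact triangle in $M$. By (F3), this triangle persists for other choices and in a collection containing $G$, because the tori bound no discs.

Each $V_i\times S^1$ is Hamiltonian isotopic to a torus $F(t_1,0)$ with a local system. The long exact sequence for $HF(G,-)$ and \eqref{eq:both} therefore give
\[
m\,r_G(F)\le\sum_{i=1}^m\dim HF(G,V_i\times S^1)\le2r.
\]
Since $m$ is arbitrary, $r_G(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KT}]
As $(t_1,t_3)$ varies, the values of $h_{F(t_1,t_3)}$ on the $x_2$- and $x_4$-circles change by $\pm t_1$ and $\pm t_3$. So they take all values in $(\R/\Z)^2$.

(1) Choose $F$ with $h_F=0$. Apply Lemmas \ref{lem:generic} and \ref{lem:vanish} to each member of $G$, and let $f$ be the product of the resulting series. Then $HF(G,(F,\xi))=0$ whenever $f(\xi)\ne0$. By $(*)$ there are integers $k_1,k_2$ with $f(e^{k_1T},e^{k_2T})\ne0$. This holonomy is given by the form $\theta=T(k_1dx_2+k_2dx_4)$.

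Let $X$ be $F$ with the trivial local system and the bounding cochain $b=\pm\theta$. By (F4), for the appropriate sign the terms involving $\theta$ and $b$ cancel in the differential of $CF((F,\xi),X)$. The constant function $1$ is then an isomorphism $(F,\xi)\cong X$.

The brane $X$ is graded, lies on a Bohr--Sommerfeld torus, and has $b$ defined over $\Z[T]$. So it belongs to every $\Fuk_N$. We have $HF(G,X)=0$ and $HF(X,X)=H^*(F;\Lambda)\ne0$. In particular $X\notin\gen G$.

(2) Choose $F$ so that $1$ and the two values of $h_F$ are linearly independent over $\Q$. Let $X$ be $F$ with trivial local system and $b=0$. Then $HF(X,X)=H^*(F;\Lambda)\ne0$. As $\chi$ runs over $\CG_\Q\subset\CG_\Z$, the brane $\chi X$ runs over all $(F,\xi)$ with $\xi\in U(1)^2$.

Let $G$ be algebraic. By Lemmas \ref{lem:generic}, \ref{lem:vanish} and $(*)$, there is $\chi\in\CG_\Q$ with $HF(G,\chi X)=0$. Every finite extension of $\Z$ lies in $\Q$, so $\chi G\cong G$ by Subsection \ref{subsec:rational}. Now \eqref{eq:compat} gives
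\[
\dim HF(G,X)=\dim HF(\chi G,\chi X)=0.\qedhere
\]
\end{proof}

\begin{thebibliography}{AFOOO}

\bibitem[Ab10]{Ab10} M. Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES 112 (2010), 191--240.

\bibitem[Ab14]{Ab14} M. Abouzaid, \emph{Family Floer cohomology and mirror symmetry}, Proceedings of the ICM, Seoul 2014, Vol. II.

\bibitem[AFOOO]{AFOOO} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

\bibitem[AS]{AS} M. Abouzaid, I. Smith, \emph{Homological mirror symmetry for the 4-torus}, Duke Math. J. 152 (2010), 373--440.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[Fu03]{Fu03} K. Fukaya, \emph{Galois symmetry on Floer cohomology}, Turkish J. Math. 27 (2003), 11--32.

\bibitem[Fu10]{Fu10} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. 50 (2010), 521--590.

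\bibitem[Fu25]{Fu25} K. Fukaya, \emph{Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor}, SIGMA 21 (2025), 031.

\bibitem[FOOO1]{book} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.

\bibitem[FOOO2]{anchor} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Anchored Lagrangian submanifolds and their Floer theory}, Contemp. Math. 527 (2010), 15--54.

\bibitem[FOOO3]{toric} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Lagrangian Floer theory on compact toric manifolds I}, Duke Math. J. 151 (2010), 23--174.

\bibitem[GD]{GD} G. Gonz\'alez-Diez, \emph{Variations on Belyi's theorem}, Q. J. Math. 57 (2006), 339--354.

\bibitem[Ha]{Ha} L. Haug, \emph{The Lagrangian cobordism group of $T^2$}, Selecta Math. 21 (2015), 1021--1069.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

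\bibitem[Ka20]{Ka20} Y. B. Kartal, \emph{Iterations of symplectomorphisms and $p$-adic analytic actions on the Fukaya category}, arXiv:2008.08566.

\bibitem[Ka21]{Ka21} Y. B. Kartal, \emph{Algebraic sheaves of Floer homology groups via algebraic torus actions on the Fukaya category}, arXiv:2109.12256.

\bibitem[KPS]{KPS} T. Kuwagaki, A. Petr, V. Shende, \emph{On Fukaya categories and prequantization bundles}, arXiv:2406.08852.

\bibitem[LP]{LP} Y. Lekili, T. Perutz, \emph{Arithmetic mirror symmetry for the 2-torus}, arXiv:1211.4632.

\bibitem[PZ]{PZ} A. Polishchuk, E. Zaslow, \emph{Categorical mirror symmetry: the elliptic curve}, Adv. Theor. Math. Phys. 2 (1998), 443--470.

\bibitem[Se08]{Se08} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, EMS, 2008.

\bibitem[Se14]{Se14} P. Seidel, \emph{Abstract analogues of flux as symplectic invariants}, M\'em. Soc. Math. Fr. 137 (2014).

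\bibitem[Sh]{Sh} N. Sheridan, \emph{Versality of the relative Fukaya category}, arXiv:1709.07874.

\end{thebibliography}

\end{document}
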